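# All-optical Fourier-transform magnetic resonance of a single nuclear spin beyond the linewidth of the diamond probe

Claude

*Autonomous unpublished manuscript*

## Abstract

Cross-relaxation spectroscopy with a nitrogen-vacancy (NV) centre needs no microwaves, but its lines are as broad as those of the probe. We show theoretically that this limit can be removed with laser pulses and a static magnetic field alone. When the field is tilted by a few hundredths of a degree, a single pulse train polarises a nuclear spin, rotates it, and records its free precession. The repetition period selects the operation. For any finite-level Markovian probe whose state is erased by the pulse train, the probe-induced linewidth vanishes at least as fast as $r^{-6}$ with the probe–target distance $r$. There is no floor at the probe's $1/T_2^*$, $1/T_2$ or $1/T_1$. We solve a two-level model of the NV centre in the weak-coupling limit. For a single proton it gives a full width of 5.4 Hz instead of 320 kHz, with unit signal-to-noise ratio after about eight minutes. For a long-lived target the detection time scales as $r^6$, compared with $r^{12}$ for ordinary relaxometry, and we prove that no control protocol has a smaller exponent.

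## I. Introduction

The chemical information in a magnetic resonance (MR) spectrum lies in small shifts and splittings, so a nanoscale spectrometer needs resolution as well as sensitivity. The NV centre in diamond supplies the sensitivity [1]. Under microwave control it also supplies the resolution. Synchronised readout gives linewidths independent of the sensor's lifetime [2], and sequential weak measurements extend this to single nuclei [3].

Relaxation-based spectroscopy ($T_1$-MR) avoids microwave control. A static field tunes the probe into resonance with the target, and the resulting cross-relaxation is read optically [4]. Wood *et al.* [5] implemented this with one NV centre and predicted single-proton sensitivity. External proton ensembles were detected soon afterwards [6]. The half-width of these resonances is the probe dephasing rate, $\Gamma_2=1/T_2^*\sim10^6\ \mathrm{s^{-1}}$ [5–7].

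The narrowest cross-relaxation NMR lines that we know of are due to Kong *et al.* [8], who combined microwave dressing with radiofrequency (RF) hole burning. Their full width is at least $4/T_2$, and extrapolates to 7(2) kHz at zero pump power. They suggested that target polarisation, together with heterodyne relaxometry [9], might allow a further improvement.

Here we construct a protocol that removes the $T_2^*$, $T_2$ and $T_1$ limits together, with no microwave or RF field. It draws on several known effects:

- Cross-relaxation polarises the target [10].
- Optical pumping in a tilted field creates coherence, both in the NV electron spin [11] and in the centre's own $^{15}$N nucleus [12].
- Periodic optical excitation drives nuclear ensembles in semiconductors [13]. More generally, repeated contact with a coherent ancilla acts as a driving field [14].
- A weak measurement has a signal linear in the coupling and a back-action quadratic in it [3].

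Our contribution is to show that one optically reset probe can perform all three steps of pulsed NMR on a distant single spin. We derive the resulting linewidth and sensitivity, and show that the dependence of the sensitivity on distance is optimal. The work is theoretical, and the predictions are evaluations of the formulas derived here.

Section II describes the protocol and Sec. III gives its spectrum. Section IV treats a single proton. The derivations are collected in Sec. VI.

## II. Technique overview

We use angular frequencies. Near the ground state level anti-crossing (GSLAC), at $B_{\rm GSLAC}\approx1024$ G, the NV states $|0\rangle$ and $|-1\rangle$ form a two-level system. Let $X,Y,Z$ be its Pauli operators, with $Z|0\rangle=|0\rangle$. In a field with a small transverse component $B_\perp$ along $y$,

$$
H_{\rm p}=\tfrac12\Delta Z+\tfrac12\Omega Y,\qquad
\Delta=|\gamma_{\rm NV}|(B_z-B_{\rm GSLAC}),\quad \Omega=\sqrt2\,|\gamma_{\rm NV}|B_\perp . \tag{1}
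$$

The probe frequency is $\omega_{\rm p}=(\Delta^2+\Omega^2)^{1/2}$, and the mixing angle is given by $\tan\theta=\Omega/\Delta$. The target is a spin 1/2 with Hamiltonian $\omega_{\rm t}I_z$ and Bloch vector $\mathbf s=2\langle\mathbf I\rangle$. The field is held at the cross-relaxation resonance, $\omega_{\rm p}\approx\omega_{\rm t}$.

The laser prepares and measures $|0\rangle$, which is not an eigenstate when $\theta\neq0$. The probe therefore starts to precess at the end of every pulse, with a phase fixed by the pulse generator. It loses this phase within $T_2^*$, but the next pulse restores it.

We apply pulses with period $\tau$, separated by dark intervals $t_d\sim T_2^*$. Two choices of period are used.

**Rotation.** If the period is a whole number of target precession periods, the small torques exerted by the probe add coherently. A burst of pulses then gives the target a $\pi/2$ rotation.

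**Acquisition.** If $\omega_{\rm t}\tau$ is not a multiple of $\pi$, the torques average out and the target precesses almost freely. Its field interferes with the probe's own precession, so the photoluminescence (PL) contains a term linear in the transverse part of $\mathbf s$. Cross-relaxation repolarises the target at the same time.

One shot consists of a rotation burst followed by an acquisition of length $T_a$. Before each burst, with probability 1/2, one laser pulse is lengthened by $\pi/\omega_{\rm t}$. On average this removes the transverse polarisation left by the previous shot. The spectrum is the Fourier transform of the shot-averaged photon counts.

## III. Spectroscopy beyond the probe linewidth

### A. Linewidth for a general probe

The narrowing does not depend on a two-level description. Consider any finite-level probe whose pulsed evolution is periodic and Markovian. It may include hyperfine, excited, singlet and charge states. We assume that the pulse train erases its initial state: the one-period channel has a simple eigenvalue 1, and all other eigenvalues lie inside the unit circle. Write the coupling as $V=\epsilon\sum_aB_a\otimes I_a$, where the $B_a$ are probe operators and $\epsilon\propto r^{-3}$.

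For small $\epsilon$, the mean photon count in the $k$th acquisition period is (Sec. VI A)

$$
\langle N_k\rangle=N_\infty+a\,e^{-\kappa_1k\tau}+{\rm Re}\!\left[b\,e^{(i\omega'-\kappa_2)k\tau}\right]+O(q^k), \tag{2}
$$

where $q<1$ is independent of $\epsilon$, and

$$
\kappa_1,\kappa_2=O(\epsilon^2),\qquad \omega'=\omega_{\rm t}+K+O(\epsilon^2). \tag{3}
$$

The Knight shift $K$ is the average of $\epsilon\langle B_z\rangle$ over a period. To leading order, $b$ is proportional to $\epsilon(s_x+is_y)$ at the start of the acquisition.

The oscillating term gives a Lorentzian line of half-width $\kappa_2$ at $\omega'$, aliased by the sampling. The probe's own decay rates enter the prefactor of $\kappa_2$, but add no constant to it. The $O(\epsilon^2)$ bound also holds for every line of a target made of finitely many spins.

### B. Closed-form spectrum for the NV centre

We now evaluate the coefficients for the two-level probe. Let $\sigma_a$ be Pauli operators in the eigenbasis of $H_{\rm p}$. In the dark, the secular coupling is

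$$
V=\frac g2(\sigma_xI_x+\sigma_yI_y)+\frac A2\sigma_zI_z+A_0I_z . \tag{4}
$$

We tune to $\omega_{\rm p}=\omega_{\rm t}+A_0$ and take $\omega_{\rm p}t_d$ to be an odd multiple of $\pi$. The probe dephases at rate $\Gamma_2$ in its eigenbasis. Its phonon relaxation rate $\Gamma_{\rm ph}$ is neglected here, because $\Gamma_{\rm ph}t_d<10^{-3}$.

A laser pulse reads the probe along $\mathbf m=(m_\perp,0,m_z)$, suspends the coupling, and leaves the probe with Bloch vector $\mathbf n=(n_\perp,0,n_z)$. For ideal pulses, $\mathbf m=\mathbf n=(\sin\theta,0,\cos\theta)$. Define

$$
f_1=1-e^{-\Gamma_2t_d},\qquad f_2=\Gamma_2t_d-f_1,\qquad F=f_2-\tfrac14n_\perp^2f_1^2 . \tag{5}
$$

To leading order in the coupling, Sec. VI C gives

$$
\alpha=\frac{g\,n_\perp f_1}{2\Gamma_2},\qquad
\chi=\frac{g f_1}{4\Gamma_2}(m_\perp n_z+m_zn_\perp), \tag{6}
$$

$$
\kappa_1=\frac{g^2F}{2\Gamma_2^2\tau},\qquad
\kappa_2=\frac{\kappa_1}2+\frac{A^2t_d^2(1-n_z^2)}{8\tau}, \tag{7}
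$$

$$
s_{\rm eq}=\frac{n_zf_2}{F},\qquad K=\frac{t_d}{\tau}\left(\frac{An_z}2+A_0\right). \tag{8}
$$

Here $\alpha$ is the rotation angle per pulse in a burst, and $s_{\rm eq}$ is the polarisation reached during a long acquisition. The measured probe population oscillates with amplitude $\chi|s_x+is_y|$.

For ideal pulses, $\alpha$, $\chi$, $\kappa_1$, $\kappa_2$ and $s_{\rm eq}$ are all nonzero when $0<\theta<\pi/2$. Both $\alpha$ and $\chi$ vanish at $\theta=0$, so in this model the narrow line is absent in the aligned field of Ref. [5].

Slow intrinsic relaxation of the target adds $1/T_{1\rm t}$ to $\kappa_1$ and $1/T_{2\rm t}$ to $\kappa_2$. It also multiplies $s_{\rm eq}$ by $\kappa_1/(\kappa_1+1/T_{1\rm t})$. At weak coupling the linewidth is therefore that of the target.

## IV. Towards high-resolution NMR of a single proton

We use the readout model of Ref. [5], with count rate $\mathcal R$, readout window $t_{\rm ro}$ and contrast $\mathcal C$, and set $\eta=\mathcal Rt_{\rm ro}(3\mathcal C/2)^2$. The time needed for unit signal-to-noise ratio (SNR) against photon shot noise is (Sec. VI D)

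$$
T_{\min}=\frac{2\tau}{\eta\,\chi^2s_{\rm eq}^2\,h},\qquad
h=(1-e^{-\kappa_1T_a})^2\,\frac{1-e^{-2\kappa_2T_a}}{2\kappa_2T_a}. \tag{9}
$$

For a long-lived target, choosing $T_a\propto1/\kappa_1$ makes $h$ independent of $r$. Hence $T_{\min}\propto r^6$.

For comparison, let $\Gamma_{\rm res}\propto r^{-6}$ be the cross-relaxation rate in an aligned field. The SNR formula of Ref. [5] gives

$$
T_{\min}^{(0)}=\min_t\frac{4t\,e^{2\Gamma_{\rm ph}t}}{\eta\,(1-e^{-\Gamma_{\rm res}t})^2}
\;\simeq\;\frac{8e\,\Gamma_{\rm ph}}{\eta\,\Gamma_{\rm res}^2}\propto r^{12}, \tag{10}
$$

where the last form holds for $\Gamma_{\rm res}\ll\Gamma_{\rm ph}$.

The exponent 6 cannot be improved. Suppose the probe has the phonon relaxation and dephasing assumed in Ref. [5]. Allow arbitrary microwave and RF control, ancillas, feedback, and perfect measurements of the probe and ancillas. Any test of duration $T$ between the equally likely presence and absence of the target has error probability (Sec. VI E)

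$$
p_{\rm err}\ge\tfrac12\left(1-\sqrt{\Lambda T}\right),\qquad \Lambda\propto r^{-6}. \tag{11}
$$

Our protocol matches this exponent. Its prefactor is many orders of magnitude above the bound.

For numerical values we take the parameters of Ref. [5]: $\Gamma_2=10^6\ \mathrm{s^{-1}}$, $\Gamma_{\rm ph}=200\ \mathrm{s^{-1}}$, $\mathcal R=2\times10^5\ \mathrm{s^{-1}}$, $t_{\rm ro}=300$ ns and $\mathcal C=0.25$. We also use its benchmark coupling, $\Gamma_{\rm res}=200\ \mathrm{s^{-1}}$, for a proton in the plane perpendicular to the NV axis. Its rate formula places this proton at 4.2 nm, although its text quotes about 3 nm. We compare the methods at equal $\Gamma_{\rm res}$.

The proton frequency is $\omega_{\rm t}/2\pi=4.37$ MHz. We choose ideal pulses and $\theta=30^\circ$, which requires $B_\perp=0.55$ G, a field tilt of $0.03^\circ$. The dark interval is 8.5 precession periods, or 1.95 µs. The pulse period is 13 precession periods for rotation and 13.25, or 3.03 µs, for acquisition. The couplings of Sec. VI B are then $g=1.35\times10^4\ \mathrm{s^{-1}}$ and $A=5.8\times10^3\ \mathrm{s^{-1}}$, and

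$$
\alpha=2.9\times10^{-3},\quad\chi=2.5\times10^{-3},\quad s_{\rm eq}=0.90,\quad
\kappa_1=31\ \mathrm{s^{-1}},\quad\kappa_2=17\ \mathrm{s^{-1}}.
$$

A $\pi/2$ rotation takes about 540 pulses, or 1.6 ms. With $T_a=60$ ms, $h=0.31$. Table I gives the resulting performance.

**Table I.** Predicted full width at half maximum (FWHM) and detection time, for a proton with negligible intrinsic relaxation. The rows for Ref. [5] use $2\Gamma_2$ and Eq. (10).

| $\Gamma_{\rm res}$ (s$^{-1}$) | 200 | 20 | 2 |
|---|---|---|---|
| Distance (nm) | 4.2 | 6.2 | 9.1 |
| FWHM, Ref. [5] | 320 kHz | 320 kHz | 320 kHz |
| FWHM, this work | 5.4 Hz | 0.54 Hz | 0.054 Hz |
| Time, Ref. [5] (s) | 19 | $1.4\times10^3$ | $1.3\times10^5$ |
| Time, this work (s) | 460 | $4.6\times10^3$ | $4.6\times10^4$ |

At the benchmark coupling the line narrows by a factor of $6\times10^4$, and $\kappa_2$ is more than ten times smaller than the probe's $1/T_1$. Detection takes 24 times longer than Eq. (10) predicts. The frequency uncertainty at equal measurement time, taken as width divided by SNR, nevertheless improves by $1.2\times10^4$. The probe-induced width is also three orders of magnitude below the width reported in Ref. [8], although that is a measured ensemble value and ours is a single-spin prediction.

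Equation (10) is optimistic for a single target, because it assumes that the spin is always available in the resonant state. At fixed field, every cross-relaxation event flips the target in the same direction. The net steady-state event rate therefore cannot exceed $1/(2T_{1\rm t})$. Equation (9) includes the back-action on the target.

Four effects will modify the values in Table I. The figures given for them are estimates.

*Optical cycle.* The laser edges must be short compared with $1/\omega_{\rm t}=36$ ns. An exponentially distributed delay, of mean $t_0$, in the return to the ground state multiplies the probe coherence by about $(1-i\omega_{\rm p}t_0)^{-1}$. The modulus is 0.95 for the 12 ns excited state and 0.18 for a 200 ns singlet [15]. An equal mixture gives 0.52. Halving $n_\perp$ and $m_\perp$ roughly quadruples $T_{\min}$ and barely changes $\kappa_2$. These delays make the method suitable for MHz nuclear transitions rather than GHz electron transitions.

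*Additional levels.* The nitrogen spin, the $|+1\rangle$ level and charge conversion are covered by Eqs. (2) and (3). They change the prefactors in Eqs. (6)–(8), and we have not computed these changes.

*Shifts and slow noise.* At the benchmark, $K/2\pi=-85$ Hz. In the model this can be extrapolated away by lengthening the laser pulses, since $K\propto1/\tau$. Static disorder lies outside the assumption of Sec. III A. If all the probe's dephasing were static, $\theta$ would vary by about $\Gamma_2/\omega_{\rm t}$, and $K$ by about $70\ \mathrm{s^{-1}}$. This is still four orders of magnitude below $\Gamma_2$. A field drift of 1 mG shifts the proton line by 4 Hz.

*The target.* The rotation burst has a bandwidth of order $\alpha/\tau\approx10^3\ \mathrm{s^{-1}}$, so an unknown line must be found by stepping the pulse period. Once intrinsic relaxation dominates Eq. (7), it sets the linewidth and the $r^6$ law ceases to hold. Hertz-scale lines require an isolated nucleus.

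## V. Conclusions

The probe linewidth is not a fundamental limit on all-optical cross-relaxation spectroscopy. A small static tilt and control of the laser repetition period suffice for pulsed NMR of a single spin. The probe-induced width falls as $r^{-6}$, and for a long-lived target the detection time has the optimal scaling $r^6$. A weakly coupled $^{13}$C spin in isotopically purified diamond would be a natural first test.

## VI. Methods

### A. Reduced dynamics of the target

Let $\Phi_\epsilon$ be the one-period channel of probe and target. Its Dyson series makes it analytic in $\epsilon$. At zero coupling, $\Phi_0=\mathcal P\otimes\mathcal U$. Here $\mathcal P$ is the probe channel, with fixed state $\rho_{\rm p}$, and $\mathcal U$ rotates the target about $z$ by $\varphi=\omega_{\rm t}\tau$.

By the assumption on $\mathcal P$, the eigenvalues of $\Phi_0$ on the unit circle belong to the four-dimensional space of operators $\rho_{\rm p}\otimes\varrho$. A gap separates them from the rest of the spectrum. The spectral projector of an isolated group of eigenvalues of an analytic matrix family is analytic [16]. For small $\epsilon$, therefore, $\Phi_\epsilon$ has a four-dimensional invariant *slow* subspace. The complementary *fast* part of any operator decays as $O(q^k)$.

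The partial trace ${\rm Tr}_{\rm p}$ maps the slow subspace bijectively onto the target operators. Its inverse is $E_\epsilon\varrho=\rho_{\rm p}\otimes\varrho+O(\epsilon)$. The slow dynamics is thus described exactly by $\Psi_\epsilon={\rm Tr}_{\rm p}\Phi_\epsilon E_\epsilon$.

Since $\mathcal P$ preserves the trace, ${\rm Tr}_{\rm p}\Phi_0E_\epsilon=\mathcal U$ for all $\epsilon$. The first-order correction comes only from the first Dyson term acting on $\rho_{\rm p}\otimes\varrho$:

$$
\Psi_\epsilon\varrho=\mathcal U\big(\varrho-i[\mathbf u\cdot\mathbf I,\varrho]\big)+O(\epsilon^2),\qquad
\mathbf u\cdot\mathbf I=\epsilon\sum_a\int_0^\tau\!\langle B_a\rangle_t\,e^{i\omega_{\rm t}tI_z}I_ae^{-i\omega_{\rm t}tI_z}\,dt . \tag{12}
$$

The average $\langle B_a\rangle_t$ is taken along the periodic trajectory of the uncoupled probe. On Bloch vectors, Eq. (12) is the affine map

$$
\mathbf s\mapsto R_z(\varphi)(\mathbf s+\mathbf u\times\mathbf s)+O(\epsilon^2). \tag{13}
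$$

**Acquisition.** For $\varphi\notin\pi\mathbb Z$, the eigenvalues $1,e^{\pm i\varphi}$ of $R_z(\varphi)$ are distinct. First-order perturbation theory gives

$$
\lambda_0=1+O(\epsilon^2),\qquad\lambda_\pm=e^{\pm i(\varphi+u_z)}+O(\epsilon^2). \tag{14}
$$

Writing $\lambda_0=e^{-\kappa_1\tau}$ and $\lambda_\pm=e^{(\pm i\omega'-\kappa_2)\tau}$ proves Eq. (3), with $K=u_z/\tau$. The constant term in Eq. (13) is $O(\epsilon^2)$. If the $\epsilon^2$ coefficient of $\kappa_1$ is nonzero, the fixed point is therefore $s_{\rm eq}\hat{\mathbf z}+O(\epsilon)$.

The mean count in a period is a linear functional of the joint state at its start. Expanding that state into slow eigenvectors and a fast remainder gives Eq. (2). At $\epsilon=0$ the functional does not depend on the target. Its dependence on $\mathbf s$ thus begins at order $\epsilon$, which gives the stated form of $b$.

**Rotation.** Choose the period so that $\varphi+u_z$ is a multiple of $2\pi$. This is possible because $u_z$ is continuous in the period and is $O(\epsilon)$. Equation (13) becomes $\mathbf s\mapsto\mathbf s+\mathbf u_\perp\times\mathbf s+O(\epsilon^2)$. After $j=O(1/\epsilon)$ periods, this is a rotation about $\mathbf u_\perp$ by $j|\mathbf u_\perp|$, with error $O(\epsilon)$. A switch between the two trains creates a fast transient and changes $\mathbf s$ only by $O(\epsilon)$.

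**Several spins.** For any finite-dimensional target, the argument leading to Eq. (12) shows that $\Psi_\epsilon$ differs from a unitary channel by $O(\epsilon^2)$. A unitary channel is a normal matrix in the Hilbert–Schmidt inner product. Each eigenvalue of a perturbed normal matrix lies within the norm of the perturbation of an unperturbed eigenvalue [17]. Every slow eigenvalue therefore has modulus $1-O(\epsilon^2)$.

### B. Coupling constants

Place a proton, with spin operator $\mathbf J$, on the $x$ axis. The dipolar interaction is

$$
V=d\,(2S_xJ_x-S_yJ_y-S_zJ_z),\qquad d=\frac{\mu_0\hbar|\gamma_{\rm NV}|\gamma_{\rm t}}{4\pi r^3}=\frac{2\pi\times79\ \mathrm{kHz\,nm^3}}{r^3}.
$$

Setting $\mathbf I=(J_x,-J_y,-J_z)$ makes the Zeeman term $+\omega_{\rm t}I_z$. In the two-level subspace, $\mathbf S=(X/\sqrt2,\,Y/\sqrt2,\,(Z-1)/2)$. The eigenbasis of Eq. (1) is defined by

$$
X=\sigma_x,\qquad Y=\sigma_y\cos\theta+\sigma_z\sin\theta,\qquad Z=\sigma_z\cos\theta-\sigma_y\sin\theta .
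$$

Keeping the terms that commute with $\sigma_z/2+I_z$ gives Eq. (4), with

$$
g=\frac{d\,(2+\cos\theta)}{\sqrt2},\qquad A=d\cos\theta,\qquad A_0=-\frac d2 . \tag{15}
$$

A joint rotation about $z$ leaves Eq. (4) unchanged and places the transverse part of $\mathbf n$ along $x$.

The omitted terms oscillate at $\omega_{\rm t}$ or $2\omega_{\rm t}$. Integration by parts shows that they change the Dyson integrals by relative amounts of order $\Gamma_2/\omega_{\rm t}\approx0.04$, for fixed $\theta$ and $t_d\sim1/\Gamma_2$. At $\theta=0$, the rate $\Gamma_{\rm res}=g^2/\Gamma_2=9d^2/(2\Gamma_2)$ reproduces that of Ref. [5].

### C. Solution of the two-level model

Work in the frame in which both spins rotate at $\omega_{\rm p}$ from the start of a dark interval. Define $p_a=\langle\sigma_a\rangle$ and $C_{ab}=2\langle\sigma_aI_b\rangle$. Let $(g_x,g_y,g_z)=(g,g,A)$ and $(\Gamma_x,\Gamma_y,\Gamma_z)=(\Gamma_2,\Gamma_2,0)$. For each cyclic permutation $(a,b,c)$ of $(x,y,z)$, the master equation gives the closed system

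$$
\begin{aligned}
\dot s_a&=\tfrac12(g_bC_{bc}-g_cC_{cb}),\\
\dot p_a&=\tfrac12(g_bC_{cb}-g_cC_{bc})-\Gamma_ap_a,\\
\dot C_{bc}&=\tfrac12(g_cp_a-g_bs_a)-\Gamma_bC_{bc},\\
\dot C_{cb}&=\tfrac12(g_cs_a-g_bp_a)-\Gamma_cC_{cb}.
\end{aligned} \tag{16}
$$

The reset imposes $\mathbf p(0)=\mathbf n$ and $C_{ab}(0)=n_as_b$.

**Target.** At zeroth order, $C_{ab}(t)=e^{-\Gamma_at}n_as_b$. The first-order change in $\mathbf s$ is then $\Xi\mathbf s\equiv(\alpha,0,\beta)\times\mathbf s$, with $\alpha$ as in Eq. (6) and $\beta=An_zt_d/2$. Adding the phase $A_0t_d$ contained in the rotating frame gives $K\tau=\beta+A_0t_d$.

For the next order, integrate the last two equations of (16) with the zeroth-order $\mathbf p$ and $\mathbf s$, and insert the result into the first. Using $\int_0^{t_d}dt\int_0^tdt'\,e^{-\Gamma_2(t-t')}=f_2/\Gamma_2^2$, we find

$$
\mathbf s(t_d)=(1+\Xi-D)\,\mathbf s+\mathbf w+O(\epsilon^3), \tag{17}
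$$

where $D={\rm diag}(D_\perp,D_\perp,D_z)$ and

$$
D_z=\frac{g^2f_2}{2\Gamma_2^2},\qquad D_\perp=\frac{D_z}2+\frac{A^2t_d^2}8,\qquad w_z=D_zn_z .
$$

The transverse part of $\mathbf w$ is $O(\epsilon^2)$ and does not affect the fixed point at leading order.

Part of $D$ belongs to the coherent rotation and causes no damping. To separate it, write

$$
1+\Xi-D=e^{\Xi}(1-G)+O(\epsilon^3),\qquad G=D+\tfrac12\Xi^2 .
$$

During acquisition, the free precession composed with $e^\Xi$ is a rotation about $\hat{\mathbf z}+O(\epsilon)$, with three distinct eigenvalues of unit modulus. Perturbing it by $G$ gives $\kappa_1\tau=G_{zz}$ and $\kappa_2\tau=(G_{xx}+G_{yy})/2$. The diagonal of $\Xi^2$ is $-(\beta^2,\ \alpha^2+\beta^2,\ \alpha^2)$. Hence, to leading order,

$$
\kappa_1\tau=D_z-\frac{\alpha^2}2,\qquad
\kappa_2\tau=D_\perp-\frac{\beta^2}2-\frac{\alpha^2}4,\qquad
s_{\rm eq}=\frac{w_z}{\kappa_1\tau}. \tag{18}
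$$

These are Eqs. (7) and (8).

As a function of $\Gamma_2t_d$, the quantity $f_2-f_1^2/2$ vanishes at zero and has derivative $f_1^2$. It follows that $F>0$, so both rates are positive. Intrinsic Bloch relaxation adds $\tau/T_{1\rm t}$ to $D_z$ and $\tau/T_{2\rm t}$ to $D_\perp$, which gives the modifications stated in Sec. III B.

**Probe.** The second equation of (16) gives the first-order changes

$$
\delta p_x=\frac{g\,n_zf_1}{2\Gamma_2}s_y,\qquad\delta p_z=-\frac{g\,n_\perp f_1}{2\Gamma_2}s_y .
$$

Because $\omega_{\rm p}t_d$ is an odd multiple of $\pi$, the readout axis in the rotating frame is $(-m_\perp,0,m_z)$. The measured population changes by

$$
\delta P=\tfrac12(-m_\perp\delta p_x+m_z\delta p_z)=-\chi s_y , \tag{19}
$$

with $\chi$ as in Eq. (6).

### D. Sensitivity

The random half-period delay sets the mean transverse polarisation to zero before each burst. After the burst the mean of $s_z$ is therefore zero. It recovers to $s_0=s_{\rm eq}(1-e^{-\kappa_1T_a})$ during the acquisition, and the next burst turns this into transverse polarisation. Equation (19) gives

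$$
\delta P_k=\chi s_0\,e^{-\kappa_2k\tau}\cos(\omega'k\tau+\phi_0),
$$

with the same phase $\phi_0$ in every shot.

In the readout model of Ref. [5], a population change $\delta P$ changes the count by $(3\mathcal C/2)\mathcal Rt_{\rm ro}\,\delta P$. The shot-noise variance per pulse is approximately $\mathcal Rt_{\rm ro}$. Weighting each count by $\delta P_k$ gives ${\rm SNR}^2=\eta\sum\delta P_k^2$.

The squared cosine averages to 1/2, because $\omega_{\rm t}\tau\notin\pi\mathbb Z$. The bursts occupy an $O(\epsilon)$ fraction of the time, under 3% in Table I, which we neglect. For a total time $T$,

$$
{\rm SNR}^2=\frac{\eta T}{2\tau}\,\chi^2s_0^2\,\frac{1-e^{-2\kappa_2T_a}}{2\kappa_2T_a}, \tag{20}
$$

which gives Eq. (9).

We must also check that correlations between counts do not change the scaling. Let $\mathcal I_N$ be the one-period operation associated with detecting $N$ photons, and let $\rho_k$ be the joint state before period $k$. Define

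$$
Q_k=\sum_N(N-\langle N_k\rangle)\,\mathcal I_N(\rho_k).
$$

For $l>k$, ${\rm Cov}(N_k,N_l)$ is obtained by propagating $Q_k$ and applying the mean-count functional.

The operator $Q_k$ is traceless. Up to $O(\epsilon)$, $\rho_k$ is a product state and the detection involves only the probe, so ${\rm Tr}_{\rm p}Q_k=O(\epsilon)$. The slow part of $Q_k$ is thus traceless and of order $\epsilon$. Reading it out costs another factor $\epsilon$, and each shot contracts it by a fixed factor. The fast part decays as $q^{l-k}$. For some constant $c>0$,

$$
{\rm Cov}(N_k,N_l)=O(q^{l-k})+O\!\left(\epsilon^2e^{-c\epsilon^2(l-k)}\right). \tag{21}
$$

The sum over $l$ is bounded independently of $\epsilon$. A sum of $M$ counts with bounded weights therefore has variance $O(M)$. For the weights $\delta P_k/\chi$, the signal is proportional to $\epsilon M$. A number of pulses $M=O(\epsilon^{-2})=O(r^6)$ thus suffices with spin projection noise included.

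### E. Lower bound on the detection time

We adapt the Lindblad-span argument of quantum metrology [18] to a quantum target, using cascaded dynamics [19] and the overlap method of Ref. [20].

Suppose that, whenever the coupling acts, the probe has Lindblad operators $L_j$ such that

$$
V=\sum_j\left(L_j^\dagger W_j+W_j^\dagger L_j\right) \tag{22}
$$

for some target operators $W_j$. Define $\Lambda=\|\sum_jW_j^\dagger W_j\|$.

The noise model of Ref. [5] has this property. Its operators are $\sqrt{\Gamma_{\rm ph}/3}\,|m'\rangle\langle m|$ for $m\ne m'$, together with $\sqrt{2\Gamma_2}\,S_z$. The dipolar coupling is linear in $\mathbf S$, so it has the form $\sum_{m\neq m'}|m\rangle\langle m'|\otimes V_{mm'}+S_z\otimes V_z$. Equation (22) holds with

$$
W_{mm'}=\frac{V_{mm'}}{2\sqrt{\Gamma_{\rm ph}/3}},\qquad W_z=\frac{V_z}{2\sqrt{2\Gamma_2}} .
$$

Thus $\Lambda\propto r^{-6}$.

With the target present, the Hamiltonian is $H=H_0+V$, where $H_0$ contains the free evolution and the controls. Introduce a comparison model with

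$$
H'=H_0+\tfrac12V,\qquad L_j'=L_j-iW_j .
$$

Its generator is the uncoupled generator, plus a dissipator acting only on the target, plus

$$
i\sum_j\left([L_j\rho,W_j^\dagger]-[W_j,\rho L_j^\dagger]\right).
$$

Both additions vanish under the partial trace over the target. The comparison model therefore gives exactly the probe and ancilla statistics of an absent target.

Purify both evolutions using the same environment, and represent measurements and feedback by common isometries. Call the resulting states $|\psi\rangle$ and $|\psi'\rangle$, and let $\xi={\rm Tr}_{\rm env}|\psi\rangle\langle\psi'|$. Then $\|\xi\|_1\le1$, and common isometries leave ${\rm Tr}\,\xi$ unchanged. Between them,

$$
\dot\xi=-iH\xi+i\xi H'+\sum_j\left(L_j\xi L_j'^\dagger-\tfrac12L_j^\dagger L_j\xi-\tfrac12\xi L_j'^\dagger L_j'\right).
$$

Direct substitution gives

$$
\sum_j\left(L_j'^\dagger L_j-\tfrac12L_j^\dagger L_j-\tfrac12L_j'^\dagger L_j'\right)=\frac i2V-\frac12\sum_jW_j^\dagger W_j .
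$$

On taking the trace, the first term cancels $i(H'-H)=-iV/2$. Hence

$$
\frac{d}{dt}{\rm Tr}\,\xi=-\frac12{\rm Tr}\Big(\xi\sum_jW_j^\dagger W_j\Big),\qquad
|\langle\psi'|\psi\rangle|\ge1-\frac{\Lambda T}2 . \tag{23}
$$

Even with access to the complete pure states, the smallest error probability for equal priors is $\tfrac12\big[1-(1-|\langle\psi'|\psi\rangle|^2)^{1/2}\big]$ [21]. Equation (23) gives $1-|\langle\psi'|\psi\rangle|^2\le\Lambda T$, which proves Eq. (11).
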